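# Ghost suppression in gluon mass dynamics from the ghost gap equation

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Schwinger mechanism for gluon mass generation, numerical solutions show that the massless pole of the ghost-gluon vertex is much weaker than that of the three-gluon vertex. We derive this suppression analytically, for one-particle exchange ghost kernels with dressed propagators and vertices. The derivative of the ghost gap equation yields two sum rules, which turn the Bethe-Salpeter equation for the ghost amplitude into an average with positive weights. For tree-level vertices, the ratio of the suitably normalized ghost and gluon amplitudes is at most $\kappa_*/(2+\kappa_*)$, where $\kappa_*$ is the largest logarithmic slope of the ghost dressing function. This constant is optimal, and it holds whatever equation determines the gluon amplitude. Vertex dressings enter through a single factor. We also give a criterion for the existence of a solution of the coupled system, show that ghosts can only raise the critical coupling, and bound both this shift and the ghost term of the mass formula.

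## I. Introduction

The Landau gauge gluon propagator saturates in the infrared [1], a property that may be attributed to a dynamical gluon mass [2]. Such a mass is compatible with the Slavnov-Taylor identities if the vertices contain longitudinally coupled massless poles, which activate the Schwinger mechanism [3–6]. The residues of these poles are bound-state amplitudes and obey homogeneous Bethe-Salpeter equations (BSEs).

Aguilar, Binosi, Figueiredo and Papavassiliou [7] solved numerically the coupled BSEs for the poles of the three-gluon and ghost-gluon vertices. They found a ghost amplitude about five times smaller than the gluon one, and an eigenvalue that moved only from $\alpha_s=0.45$ to $0.43$. They also remarked that no a priori argument was at hand for the suppression, for the stability of the eigenvalue, or for the existence of a solution.

A later computation with updated inputs confirmed the hierarchy [8,9]. The gluon amplitude has since been extracted from lattice data [10] and obtained from a nonlinear equation [6], and the massless excitation has been related to the elementary BRST quartet [11]. To our knowledge, ghost suppression has remained a numerical observation, tied to particular gluon kernels.

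In this work we supply the missing argument. The two kernels that generate the ghost amplitude contain the same integral as the derivative of the ghost gap equation. Their strength is therefore fixed by the slope of the ghost dressing function, which is small even where the coupling is large. This leads to three results.

1. The ghost amplitude obeys the pointwise bound (4.2). The bound is optimal and does not use the gluon equation.
2. The coupled system has a solution under the explicit condition (5.8), and the shift of the eigenvalue obeys (5.9).
3. The ghost loop in the mass formula amounts to a correction of the gluon integrand, bounded in (5.11).

The sign of the shift in the second result is opposite to that of Ref. [7]. We trace this to the weight of the closed ghost loop, and give the bound for both versions of the system.

That the derivative of a gap equation solves an associated ladder equation is the classic Ward identity argument [12]. The sign of the derivative of the one-loop ghost form factor was studied in Ref. [13], and the symmetry of the gluon kernel was exploited in Ref. [6]. The new elements here are a separate sum rule for each of the two kernels, their common positive weight, and the resulting bounds.

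Section II sets up the BSE system, and Sec. III derives the sum rules. The ghost amplitude is bounded in Sec. IV, and its effect on the gluon sector in Sec. V. Section VI estimates the size of the bounds, and Sec. VII contains our conclusions.

## II. Massless poles and their Bethe-Salpeter system

We work in Euclidean space and in the Landau gauge. The gluon propagator is $\Delta(q^2)P_{\mu\nu}(q)$, with $P_{\mu\nu}$ the transverse projector, and the ghost propagator is $D(q^2)=F(q^2)/q^2$.

The pole parts of the two vertices are $(q_\mu/q^2)C_{\alpha\beta}(q,r,p)$ and $(q_\mu/q^2)C_{\rm gh}(q,r,p)$. Both residues vanish at $q=0$ [7]. After transverse projection of the remaining gluon legs,

$$
C_{\alpha\beta}=2(q\cdot r)P_{\alpha\beta}(r)\,\mathbb C(r^2)+O(q^2),\qquad
C_{\rm gh}=2(q\cdot r)\,\mathcal C(r^2)+O(q^2). \tag{2.1}
$$

The amplitudes $\mathbb C$ and $\mathcal C$ are the $\widetilde C'_{\rm gl}$ and $\widetilde C'_{\rm gh}$ of Ref. [7]. They satisfy

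$$
\mathbb C=K_{11}\mathbb C+K_{12}\,\mathcal C,\qquad
\mathcal C=K_{21}\mathbb C+K_{22}\,\mathcal C, \tag{2.2}
$$

which we call the gluon and ghost equations. They determine the mass through [7]

$$
\Delta^{-1}(0)\propto\int dy\,\Big\{y^2\Delta^2(y)\Big[1-\tfrac32g^2C_AY(y)\Big]\mathbb C(y)-\tfrac13F^2(y)\,\mathcal C(y)\Big\}, \tag{2.3}
$$

where $Y$ comes from the two-loop dressed diagrams.

### A. The ghost kernels

We will not need the explicit form of $K_{11}$. The other three kernels are built on a momentum triangle with two ghost sides and one gluon side. Let $x,z$ be the squared ghost momenta and $y$ the squared gluon momentum. The Gram determinant of the triangle is

$$
\mathcal G=\tfrac14\big[2(xy+yz+zx)-x^2-y^2-z^2\big]. \tag{2.4}
$$

All integrals over these variables are restricted to $\mathcal G>0$. For an external momentum $r$,

$$
\int_k\equiv\int\frac{d^4k}{(2\pi)^4}=\frac1{16\pi^3r^2}\int d(k^2)\,d\big((r-k)^2\big)\,\mathcal G^{1/2},
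\qquad r\cdot k=\frac{\partial\mathcal G}{\partial (r-k)^2}. \tag{2.5}
$$

The one-loop dressed ghost self-energy and the ghost-loop contribution to $\Delta^{-1}$ are

$$
\Sigma(x)=-g^2C_A\int_k\frac{\mathcal G}{y}\,\Delta(y)D(z),\qquad
\Pi_{\rm gh}(y)=\frac{g^2C_A}{3}\int_k\frac{\mathcal G}{y}\,D(x)D(z). \tag{2.6}
$$

The one-particle exchange diagrams are obtained by inserting a residue (2.1) into one internal line. This replaces $\Delta(k^2)$ by $-2(q\cdot k)\Delta^2\mathbb C$, or $D(k^2)$ by $-2(q\cdot k)D^2\mathcal C$, with $k$ oriented along the flow of $r$. The insertion halves the color factor. Under the integral, $q\cdot k$ becomes $(q\cdot r)(r\cdot k)/r^2$, and the two lines of $\Pi_{\rm gh}$ contribute equally.

With $\alpha_s=g^2/4\pi$ and $h(y)=\Delta(y)/y$, the result is

$$
\begin{aligned}
K_{21}\mathbb C\,(x)&=\frac{\alpha_sC_A}{8\pi^2x^2}\int dy\,dz\;\mathcal G^{3/2}(\partial_z\mathcal G)\;b_1D(z)\;\frac{\Delta^2(y)}{y}\,\mathbb C(y),\\
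K_{22}\,\mathcal C\,(x)&=\frac{\alpha_sC_A}{8\pi^2x^2}\int dy\,dz\;\mathcal G^{3/2}(\partial_y\mathcal G)\;b_2h(y)\;D^2(z)\,\mathcal C(z),\\
K_{12}\,\mathcal C\,(y)&=-\frac{\alpha_sC_A}{12\pi^2y^3}\int dx\,dz\;\mathcal G^{3/2}(\partial_z\mathcal G)\;b_1D(z)\;D^2(x)\,\mathcal C(x).
\end{aligned} \tag{2.7}
$$

The functions $b_i(x,y,z)$ are the products of the two transverse ghost-gluon form factors at the ends of the exchanged line. They may depend on all three variables, with $b_2$ symmetric in $x$ and $z$. Tree-level vertices give $b_i=1$, while Ref. [7] uses $b_1=f_{\rm gh}^2(z)$ and $b_2=f_{\rm gh}^2(y)$.

In the scalar products

$$
\langle f_1,f_2\rangle_{\rm gl}=\int dy\,y^2\Delta^2f_1f_2,\qquad
\langle f_1,f_2\rangle_{\rm gh}=\int dx\,F^2f_1f_2, \tag{2.8}
$$

Eq. (2.7) shows that

$$
K_{22}^\dagger=K_{22},\qquad K_{12}=-\tfrac23K_{21}^\dagger. \tag{2.9}
$$

### B. Comparison with earlier versions

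The system printed in Ref. [7] has the same $K_{21}$, but it has $\tfrac12K_{22}$ and $-\tfrac12K_{12}$ in place of the other two kernels. The difference in $K_{22}$ can be checked against the soft-gluon vertex equation, Eq. (3.12) of Ref. [14], which contains precisely our $K_{22}$ and $K_{21}$ with $b_i=1$.

The sign of $K_{12}$ is that of a closed ghost loop. It is the sign that makes the ghost triangle suppress the three-gluon vertex in the infrared. Accordingly, the ghost loop has weight $-2$ relative to the gluon loop in Eq. (5.3) of Ref. [8].

We use (2.7) throughout. Section IV also covers the printed system, by the replacement $b_2\to b_2/2$, and we return to that system in Sec. V B.

## III. Two sum rules from the ghost gap equation

Define

$$
v(y)=\frac1y\frac{d}{dy}\frac{y}{\Delta(y)},\qquad
w(x)=\frac{dD^{-1}}{dx},\qquad
\gamma(x)=x\frac{dF^{-1}}{dx},\qquad
\kappa(x)=-\frac{d\ln F}{d\ln x}. \tag{3.1}
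$$

Then

$$
-h'=\frac{\Delta^2v}{y},\qquad -D'=D^2w,\qquad w=\frac{1+\kappa}{F},\qquad \gamma=\frac\kappa F. \tag{3.2}
$$

At tree level $v=2$ and $w=1$. The ratios $\mathbb C/v$ and $\mathcal C/w$ are unaffected by rescaling the gluon and ghost fields, so they are the natural quantities to compare.

Our first assumption concerns the shape of the propagators.

**(A)** The functions $\Delta$ and $F$ are positive and continuously differentiable, $h'<0$, $h(\infty)=0$, and $0\le\kappa(x)\le\kappa_*<1$.

The condition $h'<0$, or $v>0$, only forbids $\Delta$ from rising as fast as $y$. It allows for massive propagators, with or without a maximum, and for the scaling solution.

### A. The kernels as averages

The factors $\partial_z\mathcal G$ and $\partial_y\mathcal G$ in (2.7) change sign over the integration region. However, $\mathcal G^{3/2}\partial\mathcal G=\tfrac25\partial\mathcal G^{5/2}$, and $\mathcal G$ vanishes on the boundary. We may therefore integrate by parts in the exchanged momentum. Introduce

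$$
W(x)=\frac{C_A}{10\pi^2x^2}\int dy\,dz\;\mathcal G^{5/2}\,h'(y)D'(z), \tag{3.3}
$$

and let $\langle\cdot\rangle_x$ be the normalized average over $(y,z)$ with the positive weight $\mathcal G^{5/2}h'(y)D'(z)$. Using (3.2), we obtain

$$
K_{21}\mathbb C\,(x)=\frac{\alpha_sW(x)}2\Big\langle\beta_1\frac{\mathbb C(y)}{v(y)}\Big\rangle_x,\qquad
K_{22}\,\mathcal C\,(x)=\frac{\alpha_sW(x)}2\Big\langle\beta_2\frac{\mathcal C(z)}{w(z)}\Big\rangle_x, \tag{3.4}
$$

where

$$
\beta_1=\frac{\partial_z(b_1D)}{D'}=b_1-\frac{z\,\partial_zb_1}{1+\kappa(z)},\qquad
\beta_2=\frac{\partial_y(b_2h)}{h'}=b_2-\frac{y\,\partial_yb_2}{1-y\Delta'/\Delta}. \tag{3.5}
$$

Both kernels thus carry the same weight and the same prefactor. Our second assumption is that the vertex dressing is bounded.

**(B)** There is a constant $\beta$ with $|\beta_1|,|\beta_2|\le\beta$.

For tree-level vertices, $\beta_1=\beta_2=\beta=1$.

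### B. The derivative of the gap equation

Consider first the gap equation with a tree-level vertex and coupling $\alpha_0$,

$$
F^{-1}(x)=Z_c-4\pi\alpha_0C_A\int_k\sin^2\theta\;\Delta(y)D(z), \tag{3.6}
$$

where $\theta$ is the angle between $r$ and the gluon momentum $k$. We take $y\Delta(y)$ to be bounded and remove $Z_c$ by subtraction.

At fixed $k$ and $\theta$,

$$
x\,\partial_xz=\tfrac12(x+z-y)=\partial_y\mathcal G .
$$

The differentiated integrand is $O(|k|^{-5})$ at large $k$ and $O(z^{-1/2-\kappa_*})$ near $z=0$, so it is absolutely integrable. Using $\sin^2\theta=\mathcal G/xy$ and integrating by parts in $y$, we find

$$
\gamma(x)=-\frac{\alpha_0C_A}{4\pi^2x^2}\int dy\,dz\;\mathcal G^{3/2}(\partial_y\mathcal G)\,h(y)D'(z)=\alpha_0W(x). \tag{3.7}
$$

Comparison with (3.4) gives the two sum rules. For $b_i=1$ and $\alpha_s=\alpha_0$,

$$
\boxed{\;K_{21}v=K_{22}w=\tfrac12\,\gamma\;} \tag{3.8}
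$$

Neither the coupling nor the gluon propagator appears on the right-hand side.

If the vertex in (3.6) has a form factor $b_0(y,z)$, the same steps replace $h'D'$ by $\partial_y\partial_z(hDb_0)$. Equation (3.7) then becomes an inequality, which is all that we need.

**(C)** There is an $\alpha_0>0$ such that $\gamma(x)\ge\alpha_0W(x)$ for all $x$.

For the vertex $b_0(y,z)$ one may take $\alpha_0$ to be the coupling of the gap equation times $\inf[\partial_y\partial_z(hDb_0)/(h'D')]$, provided this is positive. In general the best choice is $\alpha_0=\inf\gamma/W$, which depends on the two propagators alone.

The bounds below involve the two numbers

$$
\eta=\beta\,\frac{\alpha_s}{\alpha_0},\qquad \rho=\frac{\kappa_*}{2(1+\kappa_*)}<\frac14 . \tag{3.9}
$$

The factor $\eta$ compares the interaction in the BSE with that in the gap equation. It equals 1 when both use tree-level vertices and the same coupling.

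### C. Angular integrals and checks

Set $z=x+y-2\sqrt{xy}\cos\theta$, and let a bar denote the normalized mean over $\theta\in[0,\pi]$ with weight $\sin^6\theta$. Then

$$
\int dz\,\mathcal G^{5/2}\varphi(z)=\frac{5\pi}8(xy)^3\,\overline{\varphi}. \tag{3.10}
$$

With $X=\max(x,y)$ and $\tau=\min(x,y)/X$, one has the elementary integrals

$$
\overline{z^{-3}}=X^{-3},\qquad \overline{z^{-2}}=\big(1-\tfrac\tau2\big)X^{-2}. \tag{3.11}
$$

The first is Newton's shell theorem in eight dimensions.

These formulas give two checks of (3.7). Let $a_0=\alpha_0C_A/4\pi$. For free propagators we get $\alpha_0W=3a_0/4$, the one-loop ghost anomalous dimension. For $F=x^{-1/2}$ and $\Delta=1$ we get $\alpha_0W=\tfrac45a_0\sqrt x$, so that (3.7) requires $a_0=5/8$. For $C_A=3$ this is the known infrared coupling $5\pi/6$ of the scaling solution with exponent $1/2$ [15].

## IV. The size of the ghost amplitude

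From now on we assume (A)–(C) and $\eta\rho<1$. The last condition is automatic for $\eta\le4$.

### A. The bound

Let $\mathbb C$ be any function for which

$$
M=\sup_y\frac{|\mathbb C(y)|}{v(y)} \tag{4.1}
$$

is finite. This is a weak requirement, since $v\sim\Delta^{-1}(0)/y$ in the infrared for a massive gluon. We claim that the ghost equation has exactly one solution with $\mathcal C/w$ bounded, and that

$$
\boxed{\;|\mathcal C(x)|\le\frac{\eta M}{2(1-\eta\rho)}\;x\frac{dF^{-1}}{dx}\;},\qquad
\sup\frac{|\mathcal C|}{w}\le\frac{\eta\rho}{1-\eta\rho}\,M. \tag{4.2}
$$

To prove this, note from (3.2) that

$$
\frac{\gamma}{2w}=\frac{\kappa}{2(1+\kappa)}\le\rho. \tag{4.3}
$$

Write $N=\sup|\mathcal C|/w$. Equation (3.4) and assumptions (B) and (C) give

$$
|K_{21}\mathbb C|\le\tfrac12\eta\gamma M\le\eta\rho Mw,\qquad
|K_{22}\,\mathcal C|\le\tfrac12\eta\gamma N\le\eta\rho Nw. \tag{4.4}
$$

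Thus $K_{22}$ is a contraction in the norm $N$, and the unique solution is $\mathcal C=\sum_{n\ge0}K_{22}^nK_{21}\mathbb C$. It satisfies $N\le\eta\rho(M+N)$, which is the second inequality in (4.2). Hence $M+N\le M/(1-\eta\rho)$. Inserting this in $|\mathcal C|\le\tfrac12\eta\gamma(M+N)$ gives the first.

For $\eta=1$ the result reads

$$
\sup\frac{|\mathcal C|}{w}\le\frac{\kappa_*}{2+\kappa_*}\,\sup\frac{|\mathbb C|}{v}. \tag{4.5}
$$

The gluon equation has not been used. The bound therefore applies whether $\mathbb C$ comes from a linear BSE, from a nonlinear one, or from the lattice.

### B. Optimality

Take $b_i=1$, $\alpha_s=\alpha_0$, equality in (C), and $\mathbb C=v$. Every term of the series for $\mathcal C$ is positive, and by (3.8) the first is $\gamma/2$. For any such pair of propagators, the pointwise bound in (4.2) is therefore optimal at every momentum up to the factor $1/(1-\rho)$.

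The constant in (4.5) cannot be lowered for any $\kappa_*\in(0,1)$. To see this, take $F=x^{-\kappa_*}$ and $y\Delta=y^{2\kappa_*}$. The integral (3.3) converges, and both $W$ and $\gamma$ are proportional to $x^{\kappa_*}$, so (3.7) holds for a suitable $\alpha_0$. Then $K_{21}v=K_{22}w=\rho w$, and $\mathbb C=v$ gives

$$
\mathcal C=\frac{\rho}{1-\rho}\,w=\frac{\kappa_*}{2+\kappa_*}\,w .
$$

### C. Consequences

*(i) Ghosts cannot bind on their own in the channel (2.1).* If $\mathbb C=0$, then $\mathcal C=0$. A purely ghostly pole would require $\eta\ge1/\rho>4$. This does not conflict with the ghost pole found for the scaling solution in Ref. [16], which follows the leading eigenvalue of the ghost ladder without requiring the residue to vanish at $q=0$.

*(ii) The ghost amplitude inherits the sign of the gluon amplitude.* If $\beta_1,\beta_2\ge0$, both kernels are positive, so $\mathcal C$ has a fixed sign whenever $\mathbb C$ does.

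*(iii) The ghost amplitude vanishes wherever $\gamma$ does.* In particular it tends to zero at the origin when $\gamma$ does, as for the massive solution.

*(iv) The distortion of the ghost-gluon vertex is bounded.* Reference [7] measures it by $\delta(x)=D(x)\int_0^x\mathcal C$. Since $\int_0^xw=D^{-1}(x)$, we have $|\delta(x)|\le\eta\rho M/(1-\eta\rho)$.

## V. Ghost feedback on the gluon sector

We now turn to the coupled system, in the Hilbert spaces defined by (2.8). All upper bounds below remain valid if the amplitudes are restricted to squared momenta below a cutoff $\Lambda^2$, because this can only decrease the absolute values of the kernels.

### A. Norms of the kernels

We use the Schur test. Let $S$ have a nonnegative kernel, and suppose that $S^\dagger Su\le s\,u$ for some positive function $u$. The Cauchy-Schwarz inequality gives $(Sf)^2\le(Su)\,S(f^2/u)$, and integration then gives $\|S\|^2\le s$.

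Apply this with $u=w$ to the symmetric kernel obtained from $K_{22}$ by replacing $\beta_2$ with $|\beta_2|$. Equation (4.4) yields

$$
\|K_{22}\|\le\eta\rho . \tag{5.1}
$$

Next, let $T$ denote $K_{21}$ at $b_1=1$ and $\alpha_s=\alpha_0$. The kernel of $K_{21}$ is bounded in absolute value by $\eta$ times that of $T$, and $Tv\le\gamma/2$. By (3.10),

$$
Tf(x)=\frac{a_0x}8\int dy\,y^2\Delta^2\,\overline{(-D')}\,f(y),\qquad
T^\dagger\psi(y)=\frac{a_0}8\int dx\,xF^2\,\overline{(-D')}\,\psi(x). \tag{5.2}
$$

We need to estimate the angular mean of $-D'=(1+\kappa)F/z^2$. With $\xi=X/z$, assumption (A) and concavity give

$$
\frac{F(z)}{F(X)}\le\max(1,\xi)^{\kappa_*}\le1-\kappa_*+\kappa_*\max(1,\xi).
$$

Moreover $\xi^2\max(1,\xi)\le\xi^3+4/27$. In the other direction, $z\le4X$ implies $F(z)\ge4^{-\kappa_*}F(X)$. Using (3.11), we find

$$
\frac{4^{-\kappa_*}}2\,\frac{F(X)}{X^2}\le\overline{(-D')}\le c\,\frac{F(X)}{X^2},\qquad
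c=(1+\kappa_*)\Big(1+\frac{4\kappa_*}{27}\Big). \tag{5.3}
$$

Hence, for $\psi\ge0$,

$$
T^\dagger\psi(y)\le\frac{a_0c}8\left[\int_y^\infty\frac{dx}x\,F^3\psi+\frac{F(y)}{y^2}\int_0^ydx\,xF^2\psi\right]. \tag{5.4}
$$

Now set $\psi=\gamma/2$. The first integrand is $-FF'/2$, so the first term in the bracket is at most $F^2(y)/4$. In the second term we use $F(x)\le F(y)(y/x)^{\kappa_*}$, which bounds it by $\kappa_*F^2(y)/[2(2-\kappa_*)]$. Therefore

$$
T^\dagger(\gamma/2)\le\sigma v,\qquad
\sigma=\frac{cA}{32}\,\frac{2+\kappa_*}{2-\kappa_*},\qquad
A=\sup_y\frac{a_0F^2(y)}{v(y)}. \tag{5.5}
$$

The Schur test with $u=v$ gives $\|K_{21}\|^2\le\eta^2\sigma$.

The number $A$, which we take to be finite, is the maximum of the running coupling $a_0\,y\Delta F^2$ divided by $1-y\Delta'/\Delta$. It too is controlled by $\kappa_*$. Keep only $y>x$ in $\gamma\ge2Tv$, use the lower bound in (5.3), and note that $yF(y)$ is increasing. This gives

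$$
\gamma(x)\ge\frac{a_0}8\,4^{-\kappa_*}\,x\int_x^\infty dy\,yF(y)\,(-h')\ge\frac{a_0}8\,4^{-\kappa_*}\,x\Delta(x)F(x).
$$

Since $\kappa=F\gamma$, it follows that

$$
A\le\frac{8\cdot4^{\kappa_*}\,\kappa_*}{\inf\,(1-y\Delta'/\Delta)}. \tag{5.6}
$$

### B. Existence of a solution and shift of the eigenvalue

By (5.1) the ghost amplitude can be eliminated exactly. Using (2.9), the system (2.2) becomes

$$
\mathbb C=(K_{11}-E)\,\mathbb C,\qquad
E=\tfrac23K_{21}^\dagger(1-K_{22})^{-1}K_{21},\qquad
0\le E\le\varepsilon\equiv\frac{2\eta^2\sigma}{3(1-\eta\rho)}. \tag{5.7}
$$

The ghost feedback is thus repulsive. If $M$ is finite, Eqs. (4.2) and (5.5) also give the pointwise estimate $|K_{12}\,\mathcal C|\le\varepsilon Mv$.

As in Ref. [7], we regard $\alpha_s$ as the eigenvalue and keep the propagators and form factors fixed. Then $\eta$ is proportional to $\alpha_s$, and $\varepsilon=\varepsilon(\alpha_s)$.

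Assume that $K_{11}$ is proportional to $\alpha_s$, self-adjoint and compact. This holds for the kernel of Ref. [7], which is symmetric and, with a cutoff and bounded $\Delta$, square integrable. Write its largest eigenvalue as $\alpha_s/\alpha_{\rm gl}>0$, so that $\alpha_{\rm gl}$ is the critical coupling without ghosts. Suppose that some $\bar\alpha$ satisfies

$$
\eta(\bar\alpha)\rho<1,\qquad \frac{\bar\alpha}{\alpha_{\rm gl}}\ge1+\varepsilon(\bar\alpha). \tag{5.8}
$$

Then the coupled system has a nonzero square-integrable solution. The smallest positive coupling $\alpha_*$ at which this happens obeys $\alpha_*\le\bar\alpha$ and

$$
\boxed{\;0\le\frac{\alpha_*}{\alpha_{\rm gl}}-1\le\varepsilon(\alpha_*)\;} \tag{5.9}
$$

For the proof, let $\lambda(\alpha_s)$ be the top of the spectrum of $K_{11}-E$. It is continuous on $[0,\bar\alpha]$, and (5.7) gives

$$
\frac{\alpha_s}{\alpha_{\rm gl}}-\varepsilon(\alpha_s)\le\lambda(\alpha_s)\le\frac{\alpha_s}{\alpha_{\rm gl}} .
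$$

So $\lambda<1$ below $\alpha_{\rm gl}$, while $\lambda(\bar\alpha)\ge1$. Let $\alpha_*$ be the first point at which $\lambda=1$. No solution exists below it, and the displayed inequalities give (5.9).

It remains to show that 1 is an eigenvalue at $\alpha_*$. By Weyl's theorem, a compact perturbation does not change the essential spectrum of a self-adjoint operator [17]. That of $K_{11}-E$ therefore lies in $(-\infty,0]$, and the point 1 must be an eigenvalue.

The shape of the solution is also stable. Let $Q$ project onto the complement of the ghost-free solution, and suppose that the other eigenvalues of $K_{11}$ at $\alpha_*$ are at most $1-d$, with $d>0$. From $(1-K_{11})Q\mathbb C=-QE\,\mathbb C$ we obtain $\|Q\mathbb C\|\le(\varepsilon/d)\|\mathbb C\|$.

For the system as printed in Ref. [7], $-E$ is replaced by a nonnegative operator of norm at most $\varepsilon/2$. If $\eta\rho<1$ and $\varepsilon<2$ at $\alpha_{\rm gl}$, the same proof gives a solution with $0\le1-\alpha_*/\alpha_{\rm gl}\le\varepsilon/2$. This accounts for the downward direction of the shift reported there.

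### C. The ghost term of the mass formula

Let $F(0)$ and $\gamma_*=\sup\gamma$ be finite, and impose a cutoff $\Lambda^2$. The ghost term in (2.3) can then be written as

$$
\tfrac13\langle1,\mathcal C\rangle_{\rm gh}=\langle R,\mathbb C\rangle_{\rm gl},\qquad
R=\tfrac13K_{21}^\dagger(1-K_{22})^{-1}1. \tag{5.10}
$$

Its entire effect is to subtract $R(y)$ from the square bracket in (2.3). The function $R$ does not depend on $\mathbb C$, and it is nonnegative if $\beta_1,\beta_2\ge0$.

Since $1\le F(0)w$, Eq. (4.4) gives $|K_{22}^n1|\le\tfrac12\eta F(0)\gamma_*(\eta\rho)^{n-1}$ for $n\ge1$. Summing the series and applying (5.4) with $\psi=1$, we obtain

$$
|R(y)|\le\frac{\eta a_0c}{24}\left[1+\frac{\eta F(0)\gamma_*}{2(1-\eta\rho)}\right]
\left[\int_y^{\Lambda^2}\frac{dx}x\,F^3(x)+\frac{F^3(y)}{2(1-\kappa_*)}\right]. \tag{5.11}
$$

The dependence on the cutoff is real. For $b_i=1$, the lower bound in (5.3) gives

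$$
R(y)\ge\frac{\eta a_0\,4^{-\kappa_*}}{48}\int_y^{\Lambda^2}\frac{dx}x\,F^3(x).
$$

For the perturbative tail $F\propto(\ln x)^{-9/44}$, both bounds grow as $(\ln\Lambda)^{17/44}$. The ghost term in the unrenormalized formula (2.3) is therefore small only for moderate cutoffs. The renormalization constant $Z_3$ of the three-gluon vertex, which multiplies the gluon loop in the renormalized formula, grows with the same power. The ratio $R/Z_3$ thus stays bounded at fixed $y$.

## VI. Numerical estimates

We have not solved any equation numerically. To show the size of the bounds, we insert rounded values typical of the SU(3) lattice propagators [1] renormalized at $4.3$ GeV. They are hand estimates from parametrizations of the kind given in Ref. [18], with no error analysis:

$$
\kappa_*=\tfrac14,\qquad\gamma_*=0.13,\qquad\inf v=0.8,\qquad F(0)=2.9,\qquad A=\tfrac13 .
$$

We take $\alpha_0=0.29$, for which (3.6) closely reproduces the lattice ghost [14]. For $y=1\ {\rm GeV}^2$ and $\Lambda=10$ GeV, the last bracket in (5.11) is about 10.

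These values give $\rho=1/10$ and $\sigma=5/288$. A ghost-gluon form factor about 20% above its tree-level value corresponds to $\beta\approx1.4$. The eigenvalue $0.43$ of Ref. [7] then gives $\eta\approx2$, and the eigenvalue $0.63$ quoted in Ref. [9] gives $\eta\approx3$.

| Upper bound on | $\eta=1$ | $\eta=2$ | $\eta=3$ |
|---|---|---|---|
| $\lVert K_{22}\rVert$ | 0.10 | 0.20 | 0.30 |
| $\sup\lvert\mathcal C/w\rvert\,/\sup\lvert\mathbb C/v\rvert$ | 0.11 | 0.25 | 0.43 |
| $\sup\lvert\mathcal C\rvert\,/\sup\lvert\mathbb C\rvert$ | 0.09 | 0.20 | 0.35 |
| relative eigenvalue shift, $\varepsilon$ | 0.013 | 0.058 | 0.15 |
| $\lvert R(1\ {\rm GeV}^2)\rvert$ | 0.05 | 0.11 | 0.20 |

The third row follows from (4.2) with $M\le\sup|\mathbb C|/\inf v$. At $\eta=2$ it has the size of the ratio $1/5$ found in Ref. [7], although the inputs are too rough for the close agreement to be significant.

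If $\eta(\alpha_{\rm gl})=2$, condition (5.8) is met by $\bar\alpha=1.07\,\alpha_{\rm gl}$. For the system printed in Ref. [7], the bound on the shift is $\varepsilon/2\approx3\%$. The two-digit eigenvalues reported there correspond to a shift between about 2% and 7%, so the two are compatible at the lower end of that range.

One can also dispense with the estimate of $A$. If $\Delta$ is nonincreasing, $\kappa_*\le1/4$ and $\eta=1$, then (5.6) alone gives $\varepsilon<0.11$.

## VII. Conclusions

For one-particle exchange ghost kernels, the weakness of the ghost pole follows from the slow running of the ghost dressing function. The sum rules (3.8) fix the strength of the two kernels in the ghost equation, and lead to the optimal bound (4.5) and its dressed version (4.2). The same input controls the feedback on the gluon sector, so the existence of the coupled solution and the stability of its eigenvalue can be established without solving the system.

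The results are statements about the kernels (2.7) under assumptions (A)–(C). They do not show that the massless bound state forms in the untruncated theory. Corrections to the gluon equation, including those from a pole in the four-gluon vertex, leave Sec. IV unchanged. An additional term in the ghost equation bounded by $s\,w$ would add $s/(1-\eta\rho)$ to the bound on $\sup|\mathcal C|/w$. Estimating $s$ for the two-loop kernels is the natural next step.
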